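# Density and Pair Correlation Function of Confined Bosons beyond the Stability Limit: the Shell Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density and the pair correlation function are determined for a large number $N$ of bosons in a parabolic well, in the canonical ensemble. The repulsion is smooth and too strong for the harmonic model to exist, so that the condensate occupies a spherical shell. Condensation into a single state is proved. The density is obtained with error $o(N^{-1/2})$, and the partial waves of the connected pair correlation function are obtained at their leading order $1/N$. The density fluctuations are Gaussian, and the shell screens them perfectly. The method is a cyclic decomposition of the path integral in a fluctuating field.

## I. Introduction

Brosens, Devreese and Lemmens [1] expressed the density and the pair correlation function of $N$ confined bosons as sums over permutation cycles. Their model has a well of frequency $\Omega$ and a harmonic pair repulsion of frequency $\omega$. The formulas are exact, but they contain $w=\sqrt{\Omega^2-N\omega^2}$, and the model has no equilibrium state for $N\omega^2\ge\Omega^2$. The later extension to retarded forces [2] also uses quadratic actions.

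The present paper treats the regime beyond this limit, with a bounded repulsion. With unit mass and $r=|x|$, the Hamiltonian is

$$H=-\frac{\hbar^2}2\sum_j\Delta_j+V_1+V_2,\qquad V_1=\frac{\Omega^2}2\sum_j r_j^2,\qquad V_2=\frac1N\sum_{i<j}v(x_i-x_j).\tag{1.1}$$

Here $v(x)=\int\hat v(k)e^{ik\cdot x}dk$, where $\hat v$ is a radial, strictly positive Schwartz function on $\mathbb R^3$. We set $\hbar=N^{-1/3}$ and keep $\beta=1/T$ fixed, which is the scale of the condensation temperature. Truncating $v$ at second order gives the model of [1], with $N\omega^2=-v''(0)$.

The closest earlier work is that of Deuchert and Seiringer [3]. They showed that Hartree theory gives the free energy of (1.1) with error $O(N^{1/3})$, and the one-particle density matrix to leading order. Their assumption on the Hessian of $v$ amounts to $N\omega^2<\Omega^2$. They remarked that without it the condensate should move to a sphere, a case which their theorems do not cover.

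For the homogeneous gas on a torus, the Gibbs state and its density fluctuations were determined in [4,5]. Shell-shaped minimizers of a semiclassical functional with Coulomb forces appear in [6]. I know of no earlier many-body result for (1.1) beyond the stability limit.

The semiclassical equations for a radial probability measure $\rho$ are

$$U=\tfrac12\Omega^2r^2+v*\rho\ge\mu,\qquad \rho=\sum_{\ell\ge1}\frac{e^{-\ell\beta(U-\mu)}}{(2\pi\ell\beta)^{3/2}}\,dx+\rho_c,\tag{1.2}$$

where $\rho_c\ge0$ is supported on $\{U=\mu\}$. They have a unique solution (Sec. II A). We assume throughout that it describes a shell.

**Condition (S).** The mass $\nu$ of $\rho_c$ is positive, and $\{U=\mu\}$ is a single sphere $r=R>0$, with $U''(R)>0$.

No smallness of $v$ is required. Condition (S) implies $-v''(0)>\Omega^2$, since otherwise $U$ is convex. It is verified for a Gaussian repulsion in Sec. III C.

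At finite $N$ we use a radial solution of the Hartree equations

$$h=-\tfrac12\hbar^2\Delta+U_N,\quad U_N=\tfrac12\Omega^2r^2+v*\rho_N,\quad B=e^{-\beta(h-\mu_N)},\quad\gamma=\frac B{1-B},\tag{1.3}$$

with $\gamma(x,x)=N\rho_N(x)$ and $\operatorname{Tr}\gamma=N$. We write $\Xi=\det(1-B)^{-1}$ and $Q(s)=\iint v(x-y)\,ds(x)\,ds(y)$.

Let $\mathcal H$ be the Hilbert space of real functions with $\|f\|_v^2=\int|\hat f|^2/\hat v<\infty$. It contains every real $f$ with $\hat f\in C_c^\infty$. One has $(f,v*s)_v=\int f\,ds$, and each derivative of $f$ is bounded by a constant times $\|f\|_v$.

Let $\mathcal H_0$ consist of those $g\in\mathcal H$ that take a constant value $g_R$ on the shell. With $d\hat x$ the normalized measure on directions, define

$$\mathcal E(g)=\beta\int\chi\,(g-g_R)^2dx+\frac\nu{U''(R)}\int\big(\partial_rg(R\hat x)\big)^2d\hat x,\qquad\chi=\sum_{\ell\ge1}\frac{\ell\,e^{-\ell\beta(U-\mu)}}{(2\pi\ell\beta)^{3/2}},\tag{1.4}$$

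$$S(f)=T\min_{g\in\mathcal H_0}\big\{\|f-g\|_v^2+\mathcal E(g)\big\}.\tag{1.5}$$

We write $a\lesssim b$ for $|a|\le Cb$. We write $a\prec b$, or $a=O_\prec(b)$, if $|a|\le C_\delta N^\delta b$ for every $\delta>0$.

**Theorem.** *Assume (S). The canonical Gibbs state of (1.1) has the following properties as $N\to\infty$.*

*(a) $\ln\operatorname{Tr}e^{-\beta H}=\ln\Xi-\beta\mu_NN+\frac12\beta NQ(\rho_N)+O_\prec(1)$.*

*(b) Its one-particle density matrix satisfies $\|\gamma_N-\gamma\|_1\prec N^{5/6}$. The largest eigenvalue of $\gamma_N$ is $\nu N+o(N)$, and all others are $O_\prec(N^{2/3})$.*

*(c) Its density $n(x)=\gamma_N(x,x)$ satisfies $Q(n/N-\rho_N)=o(1/N)$.*

*(d) Let $f\in\mathcal H$ contain finitely many spherical harmonics. Then*

$$X(f)=N^{-1/2}\Big(\sum_jf(x_j)-N\int f\rho_N\Big)$$

*converges in law to a centered Gaussian of variance $S(f)$. The two-particle density $n_2(x,y)=\langle\sum_{i\ne j}\delta(x-x_i)\delta(y-x_j)\rangle$ satisfies*

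$$\frac1N\iint f(x)f(y)\big[n_2(x,y)-n(x)n(y)\big]dx\,dy\;\longrightarrow\;S(f)-\int f^2d\rho.\tag{1.6}$$

Section II derives the response of the density to a weak external field. In Section III the response equations are solved and the theorem follows. Section IV discusses the result.

## II. Static response properties of the interacting system

Following Johansson's strategy for random matrices [7], we obtain the fluctuations from the mean density in a perturbed ensemble. Fix $f\in\mathcal H$ and put $\varepsilon=N^{-1/2}$. For $n$ particles define

$$\Phi=tf+\varepsilon\,v*\Big(\sum_{j=1}^n\delta_{x_j}-N\rho_N\Big),\qquad W=\tfrac12\|\Phi\|_v^2,\qquad H_n=\sum_{j=1}^n(h_j-\mu_N)+W.\tag{2.1}$$

Let $Z_n$, $\langle\cdot\rangle_n$ and $\gamma_n$ denote the partition function, Gibbs expectation and density matrix of $H_n$, and put $u_n=\langle\Phi\rangle_n$. Expanding the square gives

$$H_N=H+tX(f)-\mu_NN+\tfrac12NQ(\rho_N)+\tfrac12v(0)+\tfrac12t^2\|f\|_v^2.\tag{2.2}$$

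All estimates below are uniform for bounded $t$ and $N-\sqrt N\le n\le N$.

### A. The self-consistent one-particle problem

The potentials $v*s$, with $s\ge0$ radial of mass at most one, form a compact convex set under locally uniform convergence. Schauder's theorem therefore gives a solution of (1.3).

The numbers $\mu_N$ are bounded. Along a subsequence, $\mu_N\to\mu$ and $U_N\to U\ge\mu$, locally uniformly with all derivatives. By the Feynman–Kac formula, $B^\ell(x,x)/N$ tends in $L^1$ to the $\ell$-th term of (1.2). The remainder $B^L\gamma$ obeys

$$\operatorname{Tr}(h-\mu_N)B^L\gamma\le T\operatorname{Tr}B^L.$$

The right side is $o(N)$ when first $N\to\infty$ and then $L\to\infty$. The remainder thus concentrates on $\{U=\mu\}$, and the limit solves (1.2).

For two solutions of (1.2), put $A_i=U_i-\mu_i$. Then

$$0\le Q(\rho_1-\rho_2)=\int(A_1-A_2)\,d(\rho_1-\rho_2)\le0,$$

because the thermal density decreases strictly with $A_i$ and the condensate lies where $A_i=0$. The two solutions coincide, so the whole sequence converges.

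By (S), $U_N$ is minimal on one sphere $r=R_N\to R$. With $d=|r-R_N|$, the difference $U_N-\min U_N$ lies between two positive multiples of $d^2$.

Let $\varphi_j$ be real eigenfunctions of $h$ with definite angular momentum, in order of increasing energy $E_j$. Put $e_j=E_j-E_0$, and let $N_j$ and $B_j$ be the eigenvalues of $\gamma$ and $B$. Let $\gamma_\perp$ be $\gamma$ with the mode $\varphi_0$ removed. Let $\Pi$ project onto the functions $\varphi_0(r)y(\hat x)$. The real spherical harmonics $Y_{lm}$ are orthonormal for $d\hat x$.

**Lemma 1.** *In the partial wave $l$, as quadratic forms,*

$$h-E_0\ge c\big[\hbar(1-\Pi)+\min(\hbar^2l(l+1),1)\big],\qquad d^2\le C(h-E_0+\hbar).\tag{2.3}$$

*Moreover,*

$$\|d^p\varphi_0\|\lesssim\hbar^{p/2},\qquad\|\nabla\varphi_0\|\lesssim\hbar^{-1/2},\qquad\|\varphi_0/r\|\lesssim1,\tag{2.4}$$

$$B^\ell(x,x)\lesssim N\ell^{-3/2}e^{-c\ell d^2}\qquad(\ell\le1/\hbar),\tag{2.5}$$

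$$\#\{j\ge1:e_j\le E\}\lesssim E\hbar^{-2}+(E^2+E^3)\hbar^{-3},\tag{2.6}$$

$$\langle\eta,\gamma_\perp\eta\rangle\lesssim\hbar^{-2}\|\Pi\eta\|^2+\hbar^{-1}\|\eta\|^2.\tag{2.7}$$

*Proof.* Substitute $r=R_N+\sqrt\hbar\,y$ in the radial operator $h_{\rm rad}$, subtract $\min U_N$ and divide by $\hbar$. The resulting potentials are bounded below by $cy^2$ and converge locally uniformly to $\frac12U''(R)y^2$. The two lowest eigenvalues therefore converge to those of the oscillator, as in [9]. Hence $D=h_{\rm rad}-E_0$ satisfies $D\ge c\hbar(1-\Pi)$ and $d^2\le C(D+\hbar)$.

The centrifugal term is at least $a(1-d^2)$, where $a=c\min(\hbar^2l(l+1),1)$. For small $c$ this gives $h-E_0\ge\frac12(D+a)$, which is (2.3). Inverting on $\varphi_0^\perp$ and using $N_j\le T/e_j$ gives (2.7).

Apply the identity $\langle F\varphi_0,(h-E_0)F\varphi_0\rangle=\frac12\hbar^2\|\varphi_0\nabla F\|^2$ to $F=d^p$. Together with (2.3), it gives the moments in (2.4) by induction. It also gives $\|\nabla\varphi_0\|\lesssim\hbar^{-1/2}$ and $\|\nabla(d\varphi_0)\|\lesssim1$. Hardy's inequality then bounds $\varphi_0/r$.

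In the Feynman–Kac formula use $d(x+y)^2\ge\frac12d(x)^2-|y|^2$. This yields

$$e^{-\tau(h-E_0)}(x,x)\lesssim(\tau\hbar^2)^{-3/2}e^{-c\tau d^2}\qquad(\tau\le\beta/\hbar),$$

and hence (2.5). Its trace at $\tau=1/E$ gives (2.6) for $E\ge c\hbar$. For smaller $E$, use (2.3) and the min-max principle. ∎

It follows that

$$\sum_{j\ge1}N_j^2\lesssim\hbar^{-4},\qquad\sum_{j\ge1}N_jB_j^L\lesssim\hbar^{-2}\ln N+N/L,\qquad\operatorname{Tr}B^\ell\lesssim N\ell^{-2}\quad(\ell\le1/\hbar).\tag{2.8}$$

The second bound shows that $N_0/N\to\nu$, and so $E_0-\mu_N\lesssim1/N$.

The trial functions $\varphi_0Y_{lm}$ show that the lowest level of the partial wave $l$ has $e_j\lesssim\hbar^2l(l+1)$. Consequently

$$\operatorname{Tr}B^\ell\ge c\,\hbar^{-2}/\ell\qquad(\hbar^{-1}\le\ell\le\hbar^{-2}).\tag{2.9}$$

### B. The partition function

**Lemma 2.** $0\le\ln(\Xi/Z_n)\prec1$.

*Proof.* The first inequality holds because $W\ge0$. For the second we use a mixture of product states, in the spirit of the coherent-state trial states of [8].

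Let $\psi=\sum\psi_j\varphi_j$, where the $\psi_j$ are independent complex Gaussians of variance $N_j$. Put $\hat\psi=\psi/\|\psi\|$ and $p_n(a)=e^{-a}a^n/n!$. On $n$ bosons,

$$e^{-\beta\sum_j(h_j-\mu_N)}=\Xi\;\mathbb E\Big[p_n(\|\psi\|^2)\,|\hat\psi^{\otimes n}\rangle\langle\hat\psi^{\otimes n}|\Big].$$

Restrict the average to an event $\mathcal A$ and normalize. The Gibbs variational principle and the operator monotonicity of the logarithm give

$$\ln\frac{Z_n}\Xi\ge\ln\mathbb E\big[1_{\mathcal A}\,p_n(\|\psi\|^2)\big]-\frac\beta N\sup_{\mathcal A}Q\big(n|\hat\psi|^2-N\rho_N\big)-C.\tag{2.10}$$

We choose $\mathcal A$ so that the lowest modes cancel the density fluctuations produced by all the others.

Let $\Lambda=N^\delta$ with $\delta$ small. Write $\lesssim_\Lambda$ for a bound up to a power of $\Lambda$ whose exponent does not depend on $\delta$. Let $K$ be spanned by the lowest eigenfunctions $\varphi_{lm}$ of the partial waves $l\le\Lambda$. By (2.3), we may choose signs so that $\langle Y_{lm}\varphi_0,\varphi_{lm}\rangle\ge\frac12$. All other levels of these partial waves have $e_j\ge c\hbar$.

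Let $\psi_>$ and $\gamma_>$ be the parts of $\psi$ and $\gamma$ orthogonal to $K$, and put $\alpha=\sqrt{N_0}$. For a bounded real function $g$, define

$$F(g)=\big\langle\alpha\varphi_0+\psi_>,\,g(\alpha\varphi_0+\psi_>)\big\rangle-\operatorname{Tr}g\gamma.$$

Wick's theorem gives

$$\mathbb EF(g)^2\lesssim N\langle g\varphi_0,\gamma_>g\varphi_0\rangle+\sum_{j\ge1}N_j^2\|g\varphi_j\|^2+\Big(\sum_{j\ge1,\ \varphi_j\in K}N_j\|g\varphi_j\|\Big)^2.$$

We need this for two types of function.

* If $g=Y_{lm}$ with $l\le\Lambda$, then $\gamma_>\le C/\hbar$ in that partial wave. Thus $\mathbb EF(g)^2\lesssim_\Lambda N^{4/3}$.
* If $\Pi g\varphi_0=0$ and $|g|\le\min(2,A(d+\sqrt\hbar))$, then $\|g\varphi_j\|^2\lesssim A^2(e_j+\hbar)$. By (2.7) and (2.8), $\mathbb EF(g)^2\lesssim_\Lambda A^2N$.

Now set

$$\psi_c=-\sum_{l\le\Lambda,\,m}\frac{F(Y_{lm})\,\varphi_{lm}}{2\alpha\langle Y_{lm}\varphi_0,\varphi_{lm}\rangle},\qquad\psi_*=\alpha\varphi_0+\psi_c+\psi_>.$$

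Then $\mathbb E\|\psi_c\|^2\lesssim_\Lambda N^{1/3}$, and

$$G(g):=\langle\psi_*,g\psi_*\rangle-\operatorname{Tr}g\gamma=F(g)+2\alpha\langle g\varphi_0,\psi_c\rangle+\langle\psi_c,g\psi_c\rangle+2\operatorname{Re}\langle\psi_c,g\psi_>\rangle.$$

For the first type, the first two terms cancel. For the second type, each of them has mean modulus $\lesssim_\Lambda A\sqrt N$. The last two terms have mean modulus $\lesssim_\Lambda\sqrt N$, because the projection of $g\psi_>$ onto $K$ has mean square norm $\lesssim_\Lambda\hbar^{-2}$.

Since $G(g)$ is a Gaussian polynomial of degree at most four, its $L^1$ and $L^2$ norms are comparable. Thus $\mathbb EG(g)^2\lesssim_\Lambda N$ for the first type, and $\mathbb EG(g)^2\lesssim_\Lambda(1+A)^2N$ for the second.

For $g=\cos k\cdot x$ or $\sin k\cdot x$, let $\bar g(\hat x)$ be the radial average of $g$ with weight $\varphi_0^2$. Then $g-\bar g$ is of the second type, with $A\lesssim|k|$. The harmonics $l>\Lambda$ of $\bar g$ have a sum bounded by $C_p(1+|k|)^{p+3}\Lambda^{-p}$. Choose $p$ with $\Lambda^p\ge\sqrt N$ and integrate against $\hat v$. By Markov's inequality, with probability at least $\frac12$,

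$$Q(|\psi_*|^2-N\rho_N)+(\|\psi_*\|^2-N)^2\lesssim_\Lambda N,\qquad\|\psi_c\|^2\lesssim_\Lambda N^{1/3}.$$

Let $\mathcal A$ be the event that these bounds hold and that each coefficient of $\psi$ in $K$ lies within distance one of the coefficient of $\psi_*$. The variances $N_j$ in $K$ lie between $c\hbar^{-2}\Lambda^{-2}$ and $N$, so $\mathbb P(\mathcal A)\ge\exp(-C\Lambda^C\ln N)$. On $\mathcal A$, the factor $p_n$ obeys the same lower bound, and the supremum in (2.10) is $\lesssim_\Lambda N$. Since $\delta$ is arbitrary, the lemma follows. ∎

### C. The single-particle expectation values

Removing the mode $\varphi_0$ identifies the Gibbs state with a state on the Fock space over $\varphi_0^\perp$. Its entropy relative to the ideal state $G_\perp$, with density matrix $\gamma_\perp$, is at most $\ln(\Xi/Z_n)\prec1$.

For a self-adjoint $b$ on $\varphi_0^\perp$, let $d\Gamma(b)=\sum_jb_j$ and

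$$\sigma(b)^2=\|b\|^2+\operatorname{Tr}\gamma_\perp b^2+\operatorname{Tr}\gamma_\perp b\gamma_\perp b.$$

If $\sigma(b)$ is below a small constant, then

$$\ln\operatorname{Tr}G_\perp e^{\pm d\Gamma(b)}=-\operatorname{Tr}\ln\big(1-\gamma_\perp^{1/2}(e^{\pm b}-1)\gamma_\perp^{1/2}\big)\le\pm\operatorname{Tr}\gamma_\perp b+1.$$

The variational principle and the Golden–Thompson inequality give, after rescaling $b$,

$$\big\langle|d\Gamma(b)-\operatorname{Tr}\gamma_\perp b|\big\rangle_n\prec\sigma(b).\tag{2.11}$$

For $b=|\eta\rangle\langle\eta|$ with $\eta\perp\varphi_0$, this and (2.7) yield

$$\langle\eta,\gamma_n\eta\rangle\prec\hbar^{-2}\|\Pi\eta\|^2+\hbar^{-1}\|\eta\|^2,\qquad|\langle\eta,\gamma_n\varphi_0\rangle|^2\le N\langle\eta,\gamma_n\eta\rangle.\tag{2.12}$$

By (2.8), $\sigma(b)\lesssim N^{2/3}\|b\|$ for every $b$. The block of $\gamma_n-\gamma$ on $\varphi_0^\perp$ therefore has trace norm $O_\prec(N^{2/3})$. The condensate number $\hat N_0=a^*(\varphi_0)a(\varphi_0)$ satisfies $\langle|\hat N_0-N_0|\rangle_n\prec N^{2/3}$. Bounding the off-diagonal block with (2.12), we find

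$$\|\gamma_n-\gamma\|_1\prec N^{5/6},\qquad\langle(\hat N_0-N_0)^2\rangle_n\prec N^{5/3}.\tag{2.13}$$

### D. The cyclic decomposition

Let $P^\ell_{xy}$ be the Feynman–Kac measure of mass $B^\ell(x,y)$ on paths $z$ of duration $\ell\beta$, and let $P^\ell=\int dx\,P^\ell_{xx}$. Such a path consists of $\ell$ legs of duration $\beta$. A collection of legs defines $\Phi_\tau$ by (2.1), and the action $\mathcal W=\frac12\int_0^\beta\|\Phi_\tau\|_v^2d\tau$.

Let $\mathbb P_0$ be the Poisson process of cycles with intensity $\sum_\ell P^\ell/\ell$. The standard cyclic decomposition [1,10] states that the path measure of $H_n$ is

$$\frac\Xi{Z_n}\,e^{-\mathcal W}\,1\{\text{total length}=n\}\;\mathbb P_0.\tag{2.14}$$

It also gives

$$\gamma_n(x,y)=\sum_{\ell=1}^n\frac{Z_{n-\ell}}{Z_n}\int P^\ell_{xy}(dz)\,\big\langle e^{-I(z)}\big\rangle_{n-\ell},\tag{2.15}$$

where $I(z)$ is the change of $\mathcal W$ when $z$ is added. For $x=y$, the $\ell$-th term is the density of particles in cycles of length $\ell$. With $\Phi_\tau$ extended periodically,

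$$I(z)=\varepsilon\int_0^{\ell\beta}\Phi_\tau(z(\tau))\,d\tau+O(\ell^2\varepsilon^2).\tag{2.16}$$

For random variables, $\prec$ will refer to every $L^p$ norm. Lemma 2 and (2.14) have two consequences.

First, the probability that $\mathcal W>a$ is at most $(\Xi/Z_n)e^{-a}$. Hence $\mathcal W\prec1$, $\langle W\rangle_n\prec1$ and $\|u_n\|_v\prec1$.

Second, consider the sum of a bounded function over the cycles in a class of $\mathbb P_0$-intensity $m$, with $1\le m\lesssim N$. By Bernstein's inequality for $\mathbb P_0$, it differs from its $\mathbb P_0$-mean by $O_\prec(\sqrt m)$, also under the measure (2.14).

Define $\kappa_n$ by $Z_{n-1}/Z_n=e^{\beta\varepsilon\kappa_n}$.

**Lemma 3.** $\kappa_n\prec1$ *and* $|\kappa_n-\kappa_{n-1}|+\|u_n-u_{n-1}\|_v\prec\varepsilon$.

*Proof.* Let $m=\operatorname{Tr}B$, which is of order $N$. Write the number of cycles of length one as $m(1+\varepsilon M)$, and put

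$$J=\frac1m\int P^1(dz)\int_0^\beta\Phi_\tau(z(\tau))\,d\tau.$$

Then $M\prec1$ and $J\prec1$. Let $F\prec1$ be a functional that changes by $O(\varepsilon)$ when a cycle of length one is deleted. Singling out one such cycle in (2.14) gives

$$\frac1m\Big\langle\sum_{z\text{ of length }1}F(\text{cycles other than }z)\Big\rangle_n=e^{\beta\varepsilon\kappa_n}\big[\langle F(1-\varepsilon J)\rangle_{n-1}+O_\prec(\varepsilon^2)\big].$$

The choice $F=1$ yields $\beta\kappa_n=\langle M\rangle_n+\langle J\rangle_{n-1}+O_\prec(\varepsilon)$. For general $F$ it follows that $\langle F\rangle_n-\langle F\rangle_{n-1}\prec\varepsilon$. Apply this to $M$, to $J$, and to $T\int_0^\beta(\Phi_\tau,g)_v\,d\tau$ with $\|g\|_v=1$. ∎

We also use the following form of the Falk–Bruch argument [11]. In a thermal path measure, a real function $F$ of the coordinates satisfies

$$\langle(F_\tau-F_0)^2\rangle\le\tau\hbar^2\langle|\nabla F|^2\rangle.\tag{2.17}$$

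Indeed, $\langle F_\tau F_0\rangle$ is convex in $\tau$, and its slope at zero is $-\frac12\hbar^2\langle|\nabla F|^2\rangle$.

Write $u=u_N$ and $\kappa=\kappa_N$, and let $n^{(\ell)}$ be the $\ell$-th term of (2.15) for $n=N$ and $x=y$. For $\ell\le2N^{5/12}$, Lemma 3 and (2.16) give

$$\frac{Z_{N-\ell}}{Z_N}\big\langle e^{-I(z)}\big\rangle_{N-\ell}=1-\varepsilon\int_0^{\ell\beta}\big(u(z(\tau))-\kappa\big)d\tau+O_\prec(\ell^2\varepsilon^2).$$

By (2.17), the mean of $|z(\tau)-z(0)|$ under the normalized $P^\ell$ is $O(\hbar\sqrt\ell)$. For bounded $g$ we obtain

$$\int g\,n^{(\ell)}=\operatorname{Tr}gB^\ell-\varepsilon\ell\beta\operatorname{Tr}g(u-\kappa)B^\ell+O_\prec\big((\ell^2\varepsilon^2+\varepsilon\hbar\ell^{3/2})\operatorname{Tr}B^\ell\big).\tag{2.18}$$

### E. The mean field on the shell

From here on, fix one harmonic $Y=Y_{lm}$ and write $[g]=\langle\varphi_0,Yg\varphi_0\rangle$.

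**Lemma 4.** $[u-\kappa]\prec N^{-1/24}$.

*Proof.* Let $L'=\lfloor N^{5/12}\rfloor$. Sum $Y$, evaluated at the starting point, over all cycles with $L'\le\ell\le2L'$. By (2.9), this class has intensity $m\ge cN^{1/4}$.

The mean of the sum differs from its $\mathbb P_0$-mean by $O_\prec(\sqrt m)$. The same difference is given by (2.18) with $g=Y$, divided by $\ell$ and summed. Comparing the two,

$$\frac{\sum_\ell\operatorname{Tr}Y(u-\kappa)B^\ell}{\sum_\ell\operatorname{Tr}B^\ell}\prec\frac1{\varepsilon L'\sqrt m}+\varepsilon L'+\hbar\sqrt{L'}\lesssim N^{-1/24}.$$

The weights $B^\ell(x,x)$ are radial. Levels with $e_j>\hbar$ contribute less than any power of $1/N$ to them, since $\ell\hbar\ge cN^{1/12}$. By (2.3), the mean of $d^2$ is $O(\hbar)$ for these weights, as it is for $\varphi_0^2$. The left side therefore equals $[u-\kappa]+O_\prec(\sqrt\hbar)$. ∎

### F. The response of the density

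Let $L=\lfloor N^{1/12}\rfloor$ and $\chi_N=N^{-1}\sum_{\ell\le L}\ell B^\ell(x,x)$. Define the positive semidefinite form

$$\mathcal E_N(g,g')=\beta\int\chi_N\,gg'+\frac{N_0}{NU_N''(R_N)}\int\partial_rg(R_N\hat x)\,\partial_rg'(R_N\hat x)\,d\hat x.$$

**Lemma 5.** *Let $g=g_0(r)Y$ have bounded derivatives up to second order, and let $[g]=0$. Then, uniformly in $g$ for given bounds,*

$$\varepsilon\operatorname{Tr}g(\gamma_N-\gamma)=-\mathcal E_N(g,u-\kappa)+O_\prec(N^{-1/24}).\tag{2.19}$$

*Proof.* The hypotheses and (2.4) give

$$\Pi g\Pi=0,\qquad|g|\lesssim d+\sqrt\hbar,\qquad\|g\varphi_j\|^2\lesssim e_j+\hbar.$$

*Step 1: short cycles.* Summing (2.18) over $\ell\le L$ produces the first term of $\mathcal E_N$. By (2.8), the error in $\operatorname{Tr}g\gamma_N$ is $O_\prec(L+\hbar\sqrt{NL})$.

*Step 2: long cycles.* In the terms $\ell>L$ of (2.15), omit the first $L$ legs of $z$ from the action. The sum then becomes exactly $(Z_{N-L}/Z_N)B^L\gamma_{N-L}$.

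The omission changes $\sqrt{\mathcal W}$ by $O(L\varepsilon)$. Where the shortened action is at most $N^\delta$, the weight changes by a factor $1+O(L\varepsilon N^\delta)$. The remaining configurations contribute at most $CN(\Xi/Z_N)e^{-N^\delta/2}$ to either expression, which is negligible by Lemma 2. Also $Z_{N-L}/Z_N=1+O_\prec(L\varepsilon)$.

By (2.6) and (2.13),

$$\operatorname{Tr}|g|B^L\gamma_{N-L}\prec N^{5/6}+\sum_jN_jB_j^L\sqrt{e_j+\hbar}\lesssim N^{5/6}+NL^{-3/2}.$$

Since all kernels are positive, it follows that

$$\sum_{\ell>L}\Big(\int g\,n^{(\ell)}-\operatorname{Tr}gB^\ell\Big)=\operatorname{Tr}b(\gamma_{N-L}-\gamma)+O_\prec(N^{11/24}),\qquad b=\tfrac12(gB^L+B^Lg).$$

We have $\langle\varphi_0,b\varphi_0\rangle=0$. The trace on the right thus consists of the contribution of the block $b_\perp$ on $\varphi_0^\perp$ and the term $2\langle b\varphi_0,\gamma_{N-L}\varphi_0\rangle$.

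*Step 3: the block $b_\perp$.* Since $N_j$ and $B_j$ decrease with $j$,

$$\sigma(b_\perp)^2\lesssim1+\sum_{1\le j\le k}N_j(1+N_k)B_j^{2L}\,|\langle\varphi_k,g\varphi_j\rangle|^2.$$

For $e_j>\hbar^{3/2}$, the sum over $k$ is at most $C(1+e_j^{-1})(1+\hbar e_j^{-1})e^{-2L\beta e_j}$. By (2.6), these terms add up to $O(N^{5/6}+N/L)$.

For $e_j\le\hbar^{3/2}$, (2.3) gives

$$\|\Pi g\varphi_j\|\le\|\Pi g\|\,\|(1-\Pi)\varphi_j\|\lesssim\sqrt{e_j}.$$

By (2.7), the sum over $k$ is then $O(\hbar^{-2})$, and there are $O(\hbar^{-1/2})$ such $j$. Altogether $\sigma(b_\perp)\lesssim N^{11/24}$. By (2.11), this block contributes $O_\prec(N^{11/24})$.

*Step 4: force balance on the condensate.* Take $\theta\in C_c^\infty(0,\infty)$ equal to one near $R$. Put $a=\theta(r)Y$ and

$$\zeta=a\,\partial_r\varphi_0+\tfrac12r^{-2}\partial_r(r^2a)\,\varphi_0.$$

Then $\varphi_0\zeta=\frac12r^{-2}\partial_r(r^2a\varphi_0^2)$. Integration by parts along each ray gives, for smooth $F$,

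$$\Pi\zeta=0,\qquad\|\Pi F\zeta\|\lesssim\|\nabla F\|_\infty,\qquad\langle\varphi_0,F\zeta\rangle=-\tfrac12\int a\,\partial_rF\,\varphi_0^2.\tag{2.20}$$

Also $\|\zeta\|\lesssim\hbar^{-1/2}$.

Differentiating the radial equation gives $(h-E_0)\partial_r\varphi_0=-U_N'\varphi_0-\hbar^2r^{-2}\partial_r\varphi_0$. The commutator with $a$ contains $\hbar^2\partial_r^2\varphi_0$ only where $\theta'\ne0$. There it is controlled by the radial equation and the moments (2.4). Hence, in $L^2$,

$$(h-E_0)\zeta=-aU_N'\varphi_0+O(\hbar^{3/2}).\tag{2.21}$$

The case $Y=1$, paired with $\varphi_0$, shows that $\int\theta U_N'\varphi_0^2=O(\hbar^{3/2})$.

Let $A=|\zeta\rangle\langle\varphi_0|-|\varphi_0\rangle\langle\zeta|$. The commutator of $H_n$ with $d\Gamma(A)$ has zero Gibbs expectation. The one-body part of $H_n$ contributes $2\langle(h-E_0)\zeta,\gamma_n\varphi_0\rangle$.

For the interaction, write $W=\frac12\int\hat v(k)\Phi_k^*\Phi_k\,dk$. Here $\Phi_k$ equals $\varepsilon\,d\Gamma(g_k)$ plus a constant, with $g_k=e^{-ik\cdot x}$. The commutator of $d\Gamma(g_k)$ with $d\Gamma(A)$ is

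$$2N_0\langle\varphi_0,g_k\zeta\rangle+D_k.$$

The remainder $D_k$ consists of $2\langle\varphi_0,g_k\zeta\rangle(\hat N_0-N_0)$ and four operators of the form $a^*(\eta')a(\eta)$ or $a^*(\eta)a(\eta')$. In each, $\|\eta'\|=1$, and $\eta$ is either $\zeta$ or the part of $g_{\pm k}\zeta$ orthogonal to $\varphi_0$.

Each of these four operators has mean square at most $N(\|\eta\|^2+\langle\eta,\gamma_n\eta\rangle)$. By (2.12), (2.13) and (2.20),

$$\langle D_k^*D_k+D_kD_k^*\rangle_n\prec(1+k^2)N^{5/3}.$$

The Cauchy–Schwarz inequality and $\langle W\rangle_n\prec1$ now give

$$\langle(h-E_0)\zeta,\gamma_n\varphi_0\rangle=\tfrac12\varepsilon N_0\int a\,\partial_ru_n\,\varphi_0^2+O_\prec(N^{1/3}).\tag{2.22}$$

*Step 5: the condensate term.* Put $c_g=g_0'(R_N)/U_N''(R_N)$. Then $g_0-c_g\theta U_N'$ equals a constant plus $O(d^2)$. Its $\varphi_0^2$-average is $O(\hbar^{3/2})$, so the constant is $O(\hbar)$. In addition,

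$$\|b\varphi_0-g\varphi_0\|\lesssim L\|(h-E_0)g\varphi_0\|+L/N\lesssim L\hbar^{3/2}.$$

By (2.21), the vector $\eta=b\varphi_0+c_g(h-E_0)\zeta$ therefore satisfies

$$\eta\perp\varphi_0,\qquad\|\eta\|\lesssim\hbar,\qquad\|\Pi\eta\|\lesssim L\hbar^{3/2}.$$

By (2.12), $\langle\eta,\gamma_{N-L}\varphi_0\rangle\prec L\sqrt{N\hbar}\le N^{5/12}$.

Finally use (2.22) with $n=N-L$. Replace $u_n$ by $u$ using Lemma 3, and $r$ by $R_N$ using (2.4). The result is

$$2\varepsilon\langle b\varphi_0,\gamma_{N-L}\varphi_0\rangle=-c_g\frac{N_0}N\int Y\,\partial_ru(R_N\hat x)\,d\hat x+O_\prec(N^{-1/12}).$$

This is the second term of $-\mathcal E_N(g,u-\kappa)$. ∎

## III. Boson density and pair correlation function

Part (a) of the theorem follows from Lemma 2 and (2.2) at $t=0$. Part (b) follows from (2.12), (2.13), the min-max principle and $N_0/N\to\nu$. It remains to solve the response equations.

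### A. Density

The partial waves are orthogonal in $\mathcal H$. Let $u_Y$ be the component of $u$ in the partial wave $Y$. For $g\in\mathcal H$, (2.1) gives

$$\varepsilon\operatorname{Tr}g(\gamma_N-\gamma)=(u-tf,g)_v.\tag{3.1}$$

If $l=0$, put $y=1$. If $l\ge1$, let $s_Y$ be the measure $Y\,d\hat x$ on the sphere $r=R$, and let $y$ be the multiple of $v*s_Y$ with $[y]=1$. Its norm is bounded because $[v*s_Y]\to Q(s_Y)>0$.

For $g\in\mathcal H$ in the partial wave $Y$, set $g^\flat=g-[g]y$, so that Lemma 5 applies to $g^\flat$. By Lemma 4, the $Y$-component of $u-\kappa$ is $u_Y^\flat+O_\prec(N^{-1/24})\,y$. By (2.8), $\int\chi_N\lesssim\ln N$. Using also $\operatorname{Tr}(\gamma_N-\gamma)=0$, we obtain

$$\big(u_Y-tf,\ g-1_{l\ge1}[g]y\big)_v+\mathcal E_N(g^\flat,u_Y^\flat)\prec N^{-1/24}\|g\|_v.\tag{3.2}$$

Take $g=u_Y$. Lemma 4 and the positivity of $\mathcal E_N$ give

$$\|u_Y\|_v^2\le|t|\,\|f\|_v\|u_Y\|_v+O_\prec(N^{-1/24}).\tag{3.3}$$

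At $t=0$ the function $u$ is radial, and $\|u\|_v^2=NQ(n/N-\rho_N)$. Thus (3.3) with $l=0$ proves part (c).

### B. Pair correlation function

By (3.3), $u_Y$ is bounded in $\mathcal H$. Let $u_Y^\infty$ be a weak limit along a subsequence. The convergence is then locally uniform with all derivatives. Lemma 4 shows that $u_Y^\infty\in\mathcal H_0$.

By (2.5), $\chi_N\to\chi$ pointwise off the shell, and

$$\chi_N\lesssim\min(d^{-1},\sqrt L)\,e^{-cd^2}.$$

Since $|g^\flat|\lesssim d+\sqrt\hbar$ and $\hbar L\le1$, dominated convergence applies in (3.2). For every $g\in\mathcal H_0$ in the partial wave $Y$ we find

$$(u_Y^\infty-tf,g)_v+\mathcal E(g,u_Y^\infty)=0,$$

where $\mathcal E(\cdot,\cdot)$ is the bounded bilinear form associated with (1.4).

This is the Euler–Lagrange equation of (1.5), which is strictly convex and separates into partial waves. Hence $u_Y^\infty$ is the $Y$-component of $tg_f$, where $g_f$ is the minimizer. The minimum equals $(f-g_f,f)_v$.

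If $f$ contains finitely many harmonics, (3.1) now gives

$$\langle X(f)\rangle_N=(u-tf,f)_v\longrightarrow-t\beta S(f),\tag{3.4}$$

boundedly for $t$ in bounded intervals.

Let $\bar X=T\int_0^\beta X_\tau(f)\,d\tau$ in the path measure of $H$. Then

$$\langle e^{-\beta t\bar X}\rangle=\frac{\operatorname{Tr}e^{-\beta(H+tX(f))}}{\operatorname{Tr}e^{-\beta H}}.$$

The logarithmic derivative in $t$ is $-\beta$ times the left side of (3.4). Integrating,

$$\langle e^{-\beta t\bar X}\rangle\longrightarrow\exp\big(\tfrac12\beta^2t^2S(f)\big)\qquad\text{for all real }t.$$

Thus $\bar X$ converges to the stated Gaussian, with all moments. By (2.17), $\langle(\bar X-X_0(f))^2\rangle\lesssim\hbar^2$. Therefore $X(f)$ has the same limit law and the same limiting mean and variance.

Subtracting the terms $i=j$ from the variance gives (1.6), since $n/N\to\rho$ weakly. This completes the proof of the theorem. ∎

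Formula (1.5) contains a sum rule. Let $s$ be a measure on the shell with total mass zero and finitely many harmonics. Then $v*s$ is orthogonal to $\mathcal H_0$, so its minimizer is $g=0$. For every $f$ as in part (d), polarization gives

$$\operatorname{Cov}\big(X(v*s),X(f)\big)\longrightarrow T\int f\,ds.\tag{3.5}$$

In particular, in each partial wave $l\ge1$, the fluctuating potential on the shell has covariance $Tv(x-y)$. Given the radius $R$, this depends neither on the condensate fraction nor on the thermal cloud. It is the analogue of perfect screening in a conductor [12].

### C. Gaussian repulsion

Let $v=\lambda e^{-r^2/2}$, for which the stability limit is $\lambda=\Omega^2$. We show that (S) holds for $\Omega^2<\lambda\le5.6\,\Omega^2$ at all sufficiently low temperatures.

First take $T=0$ and a uniform shell of radius $\sqrt\xi$. In the variable $s=r^2$,

$$U=\tfrac12\Omega^2s+\lambda e^{-(s+\xi)/2}G(s),\qquad G(s)=\sum_{k\ge0}\frac{(\xi s)^k}{(2k+1)!}.$$

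Comparing coefficients gives $G'\le\xi G/6$. For $0<\xi\le3/2$ it follows that $G/4-G'+G''>0$, so $U$ is strictly convex in $s$. Its minimum lies at $s=\xi$ precisely when

$$\frac{\Omega^2}\lambda=\frac{1-(1+2\xi)e^{-2\xi}}{2\xi^2}=\int_0^12y\,e^{-2\xi y}dy.$$

As $\xi$ runs from $0$ to $3/2$, the right side decreases from $1$ to $2(1-4e^{-3})/9<1/5.6$. Every $\lambda$ in the stated range thus has a zero-temperature solution with one nondegenerate shell.

As $\beta\to\infty$, the thermal mass in (1.2) is $O(\beta^{-3/2})$, so $\nu\to1$. The uniqueness argument of Sec. II A also applies at $T=0$. It shows that $U$ converges, locally with all derivatives, to the potential just found. Condition (S) follows.

## IV. Discussion and conclusions

The theorem determines the static response of confined bosons in a regime where the harmonic model [1] has no equilibrium state and the analysis of [3] does not apply. It confirms the shell anticipated in [3]. It also shows that the shell carries one condensate, although the level spacing along it is only of order $\hbar^2$.

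The errors in the free energy and the density matrix are $O_\prec(1)$ and $O_\prec(N^{5/6})$. The corresponding errors in [3], on the stable side, are $O(N^{1/3})$ and $O(N^{11/12})$. The pair correlation function and the limit law of the fluctuations have no counterpart there.

Each part of (1.5) describes one mechanism:

* The term with $\chi$ is the compressibility of the thermal cloud.
* The term with $U''(R)$ is the radial displacement of the condensate.
* The restriction to $\mathcal H_0$ expresses that the condensate moves freely along the shell and levels the potential there.

On the torus the same effect is partial, because a kinetic term competes with $\hat v$ in the covariance [5].

Unlike the formulas of [1], these results are asymptotic in $N$. They assume an isotropic well and a single nondegenerate shell. The pair correlation function is obtained partial wave by partial wave, on the scale of the cloud. Its structure at the thermal wavelength, the case of several shells and the immediate vicinity of the transitions are not treated.

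## References

[1] F. Brosens, J. T. Devreese and L. F. Lemmens, *Density and pair correlation function of confined identical particles: the Bose-Einstein case*, arXiv:cond-mat/9704040.

[2] T. Ichmoukhamedov and J. Tempere, *Path-integral approach to the thermodynamics of bosons with memory: Density and correlation functions*, arXiv:2109.00350.

[3] A. Deuchert and R. Seiringer, *Semiclassical approximation and critical temperature shift for weakly interacting trapped bosons*, arXiv:2009.00992. See Theorem 1.1 and Remark 6.

[4] A. Deuchert, P. T. Nam and M. Napiórkowski, *The Gibbs state of the mean-field Bose gas*, arXiv:2501.19396.

[5] A. Deuchert, M. Napiórkowski and B. Ruba, *Random field approximation and local counting statistics for the weakly interacting thermal Bose gas*, arXiv:2609.12804.

[6] G.-C. Bae and J. Seok, *Measure-valued free-energy minimizers for trapped bosons with repulsive Coulomb interaction*, arXiv:2608.26900.

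[7] K. Johansson, Duke Math. J. **91**, 151 (1998).

[8] M. Lewin, P. T. Nam and N. Rougerie, Invent. Math. **224**, 315 (2021).

[9] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[10] J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, edited by C. DeWitt and R. Stora (Gordon and Breach, New York, 1971).

[11] H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969).

[12] F. H. Stillinger and R. Lovett, J. Chem. Phys. **49**, 1991 (1968).
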